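\documentclass[prd,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\begin{document}

\title{Cogenesis from memory-burdened PBH with hierarchical right handed neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that memory-burdened primordial black holes (PBH) can produce both the baryon asymmetry and all of the dark matter (DM) through vanilla leptogenesis with hierarchical right handed neutrinos (RHN). This minimal setup had been found to violate structure formation bounds, leaving resonant leptogenesis or direct baryogenesis as the alternatives. No new field is needed. The lightest RHN can be long-lived while saturating the Davidson--Ibarra bound, so that its decay both creates the asymmetry and cools the DM. We express the DM velocity and the PBH entropy release through one integral of the scale factor, and bound it from both sides for an arbitrary slowdown of evaporation. If the rate is suppressed by $k$ powers of the entropy below a fraction $q$ of the initial mass, cogenesis at $q=1/2$ succeeds for $k\le0.20$ and fails for $k\ge0.28$. It also succeeds for $k=1,2,3$ when $q\le0.05,\,0.012,\,0.003$ respectively. Any slowdown law requires PBH lighter than about $1.2$ g and DM of mass $2$--$7$ MeV, at least as warm as an $18$ keV thermal relic. For resonant leptogenesis we extend cogenesis to $k=q=0.5$, and exclude it for $k\ge1$, $q\ge1/2$ whatever the CP asymmetry.
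\end{abstract}
\maketitle

\section{Introduction}

Hawking radiation \cite{Hawking} is blind to gauge charges. Ultra-light primordial black holes (PBH) therefore emit both dark matter (DM) and the heavy particles needed for baryogenesis \cite{Baumann,Fujita}. The most economical realisation adds one stable singlet to the type-I seesaw and uses leptogenesis \cite{FY} with hierarchical right handed neutrinos (RHN). The Davidson--Ibarra (DI) bound \cite{DI} then requires PBH of at most about ten grams, and the DM they emit is too fast to form the observed structure.

For semi-classical evaporation, Fujita et al.\ \cite{Fujita} showed that the problem is cured if an additional modulus dilutes the Universe by a factor of $10$--$100$, or if the PBH never dominate. The second option was reduced to a tiny region by the Lyman-$\alpha$ analysis of \cite{Baldes}. In \cite{BBDR} one RHN acts as the diluter while the other two generate the asymmetry.

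The memory burden effect \cite{Dvali1,Dvali2} slows the evaporation once a black hole has lost part of its mass. With this effect included, Barman, Haque and Zapata \cite{BHZ} found that vanilla leptogenesis and DM cannot both be obtained. Borah and Das \cite{BD} confirmed this and achieved cogenesis with superheavy DM, at the price of quasi-degenerate RHN or new coloured scalars. Later work studied the dilution of thermal leptogenesis by burdened PBH \cite{Calabrese} and the two DM populations emitted before and after the onset of the burden \cite{Thoss}. The latter concluded that light Hawking relics can be all of the DM only if the PBH do not dominate.

In this work we show that the minimal setup does succeed, with PBH domination and without resonance. We rely on two observations. First, the DI bound does not depend on the overall size of the couplings of the lightest RHN $N_1$. The $N_1$ emitted by the PBH can thus live long enough to dominate the Universe and serve as their own diluter. Second, most of the DM is emitted before the burden sets in if the onset is late, and this DM redshifts while the remnant survives. Leptogenesis from a dominating (s)neutrino \cite{HMY} and the cooling of DM by RHN decay \cite{BHL} are known ideas. What is new here is their use to obtain minimal cogenesis from burdened PBH, together with necessary and sufficient conditions that nearly coincide. All numbers below follow from closed formulae.

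Section \ref{sec:evap} describes the evaporation and the expansion history. Section \ref{sec:cog} derives the conditions for cogenesis, section \ref{sec:gw} discusses gravitational waves, and section \ref{sec:concl} concludes. Technical steps are collected in the appendices.

\section{PBH evaporation}
\label{sec:evap}

As in \cite{BD}, we take non-rotating PBH of a single mass $M_{\rm in}\equiv\mu\times1$ g, formed during radiation domination with energy fraction $\beta$. Accretion and mergers are neglected. The Hubble rate at formation is $H_{\rm in}=4\pi\gamma M_P^2/M_{\rm in}$, where $M_P$ is the reduced Planck mass and $\gamma=0.2$. The limit $r<0.036$ on the tensor-to-scalar ratio \cite{BK} gives $H_{\rm in}<4.7\times10^{13}$ GeV, that is
\begin{equation}
\mu>0.56 .
\label{eq:mumin}
\end{equation}
A black hole of mass $M=uM_{\rm in}$ has temperature $M_P^2/M$ and entropy $S=M^2/2M_P^2$. The initial values are $T^{\rm in}_{\rm BH}=1.06\times10^{13}\,{\rm GeV}/\mu$ and $S_{\rm in}=2.65\times10^{10}\mu^2$.

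\textbf{Semi-classical (SC) regime:} The mass decreases as $\dot M=-\epsilon_HM_P^4/M^2$ with $\epsilon_H=64\pi^2\alpha$. Each massless degree of freedom of spin $0$, $1/2$ or $1$ adds $7.44\times10^{-5}$, $4.09\times10^{-5}$ or $1.68\times10^{-5}$ to $\alpha$ \cite{Page,Elster}. With the Standard Model (SM), one scalar and up to three RHN, $\alpha$ lies between $4.46\times10^{-3}$ and $4.70\times10^{-3}$. We use $\alpha=4.5\times10^{-3}$, so that $\epsilon_H=2.84$ and the SC lifetime is
\begin{equation}
\tau=\frac{M_{\rm in}^3}{3\epsilon_HM_P^4}=5.89\times10^{-4}\,\mu^3\ {\rm GeV}^{-1}.
\end{equation}

\textbf{Memory-burdened (MB) regime:} We divide the emission rate of every species by an arbitrary function $w(u)\ge1$, keeping the temperature $M_P^2/M$. We require complete evaporation before nucleosynthesis. The mass $uM_{\rm in}$ is reached at
\begin{equation}
\hat t(u)\equiv\frac{t(u)}{\tau}=3\int_u^1u'^2\,w(u')\,du' .
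\label{eq:time}
\end{equation}
This covers smooth transitions such as that of \cite{Montefalcone}. The two-stage law used in \cite{BHZ,BD} is
\begin{equation}
w=1\quad(u>q),\qquad w=S^k=S_q^k\,(u/q)^{2k}\quad(u<q),\qquad S_q\equiv q^2S_{\rm in}.
\label{eq:law}
\end{equation}
The last stage with $S\lesssim1$ has negligible weight in all integrals below.

\textbf{Expansion history:} Let $n\propto a^{-3}$ be the PBH number density, continued as such after the evaporation, and let $\rho$ be the total energy density. We define
\begin{equation}
n_\tau=\frac{4M_P^2}{3M_{\rm in}\tau^2}=4.06\times10^{19}\mu^{-7}\,{\rm GeV}^3,\qquad
A=\Big(\frac{n_\tau}{n}\Big)^{1/3},\qquad e=\frac{\rho}{M_{\rm in}n}.
\end{equation}
Here $A$ is a rescaled scale factor, and the Friedmann equation becomes
\begin{equation}
\frac{dA^{3/2}}{d\hat t}=\sqrt e .
\label{eq:friedmann}
\end{equation}
The primordial radiation contributes $A_{\rm eq}/A$ to $e$, with
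\begin{equation}
A_{\rm eq}=(\beta_0/\beta)^{4/3},\qquad \beta_0=\Big(\frac{2}{3\tau H_{\rm in}}\Big)^{1/2}=\frac{6.5\times10^{-6}}{\mu}.
\end{equation}

The central quantity of this paper is the scale factor at emission, averaged over the emitted energy:
\begin{equation}
J\equiv\int_0^1A(u)\,du .
\end{equation}
Appendix \ref{app:J} shows that for every $w$
\begin{equation}
0.747\le J\le J_a\equiv\Big(3\int_0^1u^3w\,du\Big)^{2/3}+2A_{\rm eq}.
\label{eq:Jgen}
\end{equation}
For $w=1$ and $\beta\gg\beta_0$ we have $J_a=0.826$, so the two sides differ by only $10\%$. For the law \eqref{eq:law} we find $J_c\le J\le\min(J_a,J_b)$, where
\begin{align}
J_a&=\Big[\frac34(1-q^4)+\frac{3q^4S_q^k}{4+2k}\Big]^{2/3}+2A_{\rm eq},\label{eq:Ja}\\
J_b&=3+8A_{\rm eq}+q\,(q+\eta)^{1/3}\Big[1+\frac{3q^3S_q^k}{4+2k}\Big]^{2/3},\label{eq:Jb}\\
J_c&=q\,\frac{7+4k}{9+4k}\Big[\frac{6\,q^{7/2}S_q^k}{7+4k}\Big]^{2/3}.\label{eq:Jc}
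\end{align}
Here $\eta$ is the fraction of $M_{\rm in}$ emitted as rest mass of long-lived RHN. The lower bounds hold whatever else the Universe contains. The upper bounds hold in our model for every RHN lifetime.

\section{Cogenesis of dark and visible matter}
\label{sec:cog}

The DM is a stable real scalar $\chi$ with only gravitational interactions. We take it to be conformally coupled, so that inflation leaves no condensate. For $m_\chi\ll T^{\rm in}_{\rm BH}$, each PBH emits (appendix \ref{app:N})
\begin{equation}
N_\chi=2.94\times10^{-3}\,(M_{\rm in}/M_P)^2=1.56\times10^8\mu^2
\end{equation}
particles, which carry a fraction $f_\chi=7.44\times10^{-5}/\alpha=0.0165$ of the radiated energy. Heavier DM is treated in section \ref{sec:conditions}.

Let $n_0$ be the present value of $n$. A momentum emitted at mass $uM_{\rm in}$ has since been redshifted by $A(u)(n_0/n_\tau)^{1/3}$. The present momenta of the particles from one PBH therefore add up to $f_\chi M_{\rm in}J(n_0/n_\tau)^{1/3}$. Dividing by $m_\chi N_\chi=\rho_\chi/n_0$, where $\rho_\chi$ is the present DM density, gives the mean velocity
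\begin{equation}
\bar v\equiv\frac{\langle p_0\rangle}{m_\chi}=\frac{f_\chi M_{\rm in}\,n_0^{4/3}}{\rho_\chi\,n_\tau^{1/3}}\,J .
\label{eq:vbar}
\end{equation}
This relation does not assume that the evaporation is instantaneous or that entropy is conserved afterwards.

\subsection{Leptogenesis from PBH}

The seesaw Lagrangian is $-\mathcal L\supset y_{\alpha i}\bar L_\alpha\tilde HN_i+\frac12M_i\overline{N_i^c}N_i+{\rm h.c.}$ By vanilla leptogenesis we mean that the asymmetry comes from the decay of $N_1$, whose CP asymmetry obeys \cite{DI}
\begin{equation}
|\epsilon_1|\le\kappa M_1,\qquad\kappa=\frac{3m_{\rm atm}}{16\pi v^2}=9.86\times10^{-17}\ {\rm GeV}^{-1},
\label{eq:DI}
\end{equation}
with $v=174$ GeV and $m_{\rm atm}=0.05$ eV. This is half the value used in \cite{BD}.

The bound can be saturated with an arbitrarily small width $\Gamma_1$. Let $U$ be the lepton mixing matrix and choose, in the parametrisation of \cite{CI},
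\begin{equation}
y_{\alpha1}=\frac{\sqrt{m_{\rm atm}M_1}}{v}\sin z\;U^*_{\alpha3},\quad
y_{\alpha2}=\frac{\sqrt{m_{\rm atm}M_2}}{v}\cos z\;U^*_{\alpha3},\quad
y_{\alpha3}=\frac{\sqrt{m_{\rm sol}M_3}}{v}\,U^*_{\alpha2}.
\label{eq:yuk}
\end{equation}
The light neutrino masses are $(0,m_{\rm sol},m_{\rm atm})$ for every complex $z$. For $M_2\gg M_1$ the one-loop asymmetry is \cite{CRV}
\begin{equation}
\epsilon_1=-\frac{3}{16\pi}\frac{M_1}{M_2}\frac{{\rm Im}[(y^\dagger y)_{12}^2]}{(y^\dagger y)_{11}},
\end{equation}
since $(y^\dagger y)_{13}=0$. For $|z|\ll1$ this gives
\begin{equation}
|\epsilon_1|=\kappa M_1\,|\sin(2\arg z)|,\qquad\Gamma_1=\frac{|z|^2\,m_{\rm atm}M_1^2}{8\pi v^2}.
\end{equation}
Thus $\arg z=\pm\pi/4$ saturates Eq.~\eqref{eq:DI}, with either sign, while $|z|$ sets the lifetime. A small $|z|$ is technically natural, because $z=0$ restores the symmetry $N_1\to-N_1$. The heavier RHN generate no asymmetry, as $\epsilon_2=\mathcal O(|z|^2)$ and $\epsilon_3=0$. We take $M_1:M_2:M_3=1:10:50$, which keeps all Yukawa couplings below unity for the masses used below.

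If one PBH emits $N_{N_1}$ of these neutrinos, it yields the baryon number $b=a_{\rm sph}|\epsilon_1|N_{N_1}$, where $a_{\rm sph}=28/79$. The DI bound involves only the emitted rest mass $M_1N_{N_1}\equiv\eta M_{\rm in}$. This is independent of $w$, and reaches its maximum $\eta=6.0\times10^{-3}$ at $M_1\simeq3T^{\rm in}_{\rm BH}$ (appendix \ref{app:N}). We therefore write
\begin{equation}
b=\xi\,b_0,\qquad b_0=a_{\rm sph}\,\kappa\,\eta\,M_{\rm in}=1.17\times10^5\mu .
\end{equation}
Vanilla leptogenesis has $\xi\le1$, and the model \eqref{eq:yuk} attains $\xi=1$.

The observed asymmetry now fixes $n_0=Y_Bs_0/b$. We use $Y_B=8.7\times10^{-11}$, $s_0=2.22\times10^{-38}\,{\rm GeV}^3$ and $\rho_\chi=9.7\times10^{-48}\,{\rm GeV}^4$ \cite{Planck}. Then $n_0=1.65\times10^{-53}(\xi\mu)^{-1}\,{\rm GeV}^3$. The relic density and Eq.~\eqref{eq:vbar} give
\begin{equation}
m_\chi=3.8\ {\rm MeV}\times\frac{\xi}{\mu},\qquad\bar v=1.17\times10^{-8}\,X,\qquad X\equiv\frac{\mu^2J}{\xi^{4/3}} .
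\label{eq:X}
\end{equation}

The Lyman-$\alpha$ limit of $5.7$ keV on a thermal relic \cite{Irsic} corresponds to a mean velocity of $1.16\times10^{-8}$. We accordingly accept the DM if either of the following holds.
\begin{itemize}
\item[(S1)] The mean velocity of all the DM is below this limit, that is $X\le1$.
\item[(S2)] The law is \eqref{eq:law} with $q\le0.05$, so that the MB stage emits a fraction $q^2\le0.25\%$ of the DM, and the remaining DM satisfies the limit:
\begin{equation}
X_{\rm SC}\equiv\frac{\mu^2}{\xi^{4/3}(1-q^2)}\int_q^1A\,du\le1 .
\end{equation}
\end{itemize}
These criteria are recasts of published limits. Appendix \ref{app:SF} compares them with the bounds on mixed and hot DM.

\subsection{Entropy production}

It remains to check that the model produces the required value of $n_0/s_0$. The SM plasma has $s=c_s\rho_R^{3/4}$, with $c_s=\frac43(\pi^2g_*/30)^{1/4}=3.25$ for $g_*=106.75$. An energy $dQ$ deposited per PBH at scale factor $A$ raises $A\rho_R/n$ by $A\,dQ$. After all decays,
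\begin{equation}
\frac sn=c_s\big(M_{\rm in}n_\tau^{-1/3}F\big)^{3/4},\qquad F=A_{\rm eq}+fJ+K,\qquad K=\frac1{M_{\rm in}}\int A\,dQ_{N_1}.
\end{equation}
Here $f\ge0.95$ is the fraction of the Hawking power that goes directly into the plasma, and $dQ_{N_1}$ is the energy released by $N_1$ decays. The observed value of $Y_B=bn/s$ is obtained if and only if
\begin{equation}
F=\frac{190\,\xi^{4/3}}{\mu^2}.
\label{eq:baryon}
\end{equation}
Since $F\ge fJ$, a necessary condition is
\begin{equation}
X\le200 .
\label{eq:Xmax}
\end{equation}
If the evaporation ends below the electroweak scale, the smaller $g_*\ge10.75$ can relax this at most to $X\le430$. For the two-stage law with $q\gtrsim10^{-4}$ and $X\le430$ it ends far above that scale, and Eq.~\eqref{eq:Xmax} applies.

Conversely, suppose that $\xi=1$ and that an upper bound $J_+$ on $J$ satisfies
\begin{equation}
\mu^2(J_++A_{\rm eq})\le150 .
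\label{eq:room}
\end{equation}
Then some $\Gamma_1\le1/\tau$ solves Eq.~\eqref{eq:baryon}, as follows. At $\Gamma_1=1/\tau$ each $N_1$ decays within a time of order $\tau$ after its emission, during which $A$ grows by $\mathcal O(1)$. Hence $F\le A_{\rm eq}+J_++\mathcal O(\eta)<190/\mu^2$. As $\Gamma_1\to0$, the surviving $N_1$ ensure $e\ge\eta e^{-\Gamma_1t}$. Equation \eqref{eq:friedmann} then makes $K$ grow at least as $\eta^{4/3}(\Gamma_1\tau)^{-2/3}$. Since $F$ is continuous in $\Gamma_1$, it takes the required value in between. Washout and other sources of $N_1$ are negligible over this whole range (appendix \ref{app:other}).

When $N_1$ supplies nearly all the entropy, which is the case for $X\ll190$, the solution is explicit. A dominating species of mass $M_1$ releases the entropy $1.83\,g_*^{1/4}M_1/\sqrt{\Gamma_1m_{\rm Pl}}$ per particle \cite{ST}, where $m_{\rm Pl}=\sqrt{8\pi}M_P$. Therefore
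\begin{equation}
Y_B=\frac{a_{\rm sph}\,\kappa\sqrt{\Gamma_1m_{\rm Pl}}}{1.83\,g_*^{1/4}}
\qquad\Longrightarrow\qquad\Gamma_1\simeq1.8\times10^{-5}\ {\rm GeV},
\label{eq:Gamma}
\end{equation}
independently of all PBH parameters. This corresponds to $|z|\sim10^{-8}$ and a decay temperature of $3\times10^6$ GeV, well above sphaleron decoupling. Additional entropy from the PBH only increases the required width.

\subsection{Cogenesis}
\label{sec:conditions}

\textbf{Sufficient conditions:} Take the model \eqref{eq:yuk} with $\arg z=\pm\pi/4$, $M_1=3T^{\rm in}_{\rm BH}$ and $m_\chi=3.8\,{\rm MeV}/\mu$. It gives the observed baryon asymmetry and DM density, with acceptable DM velocities, for a suitable $|z|$ in either of two cases.
\begin{itemize}
\item[(I)] For any slowdown law, if $\mu^2J_a\le1$.
\item[(II)] For the two-stage law with $q\le0.05$, if $\mu^2(0.83+2A_{\rm eq})\le1$ and $\mu^2(J_b+A_{\rm eq})\le150$.
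\end{itemize}
In case (I), Eq.~\eqref{eq:Jgen} gives (S1), and Eq.~\eqref{eq:room} holds because $A_{\rm eq}\le J_a/2$. In case (II), the first inequality gives (S2) by Eq.~\eqref{eq:JSC}, and the second is Eq.~\eqref{eq:room}. In both cases Eq.~\eqref{eq:baryon} can be solved, and the DM density then follows from Eq.~\eqref{eq:X}.

For example, take $\beta=10^{-4}$. At the benchmark $\{k,q\}=\{0.1,0.43\}$, for which \cite{BD} needed resonant leptogenesis, condition (I) holds for all $0.57\le\mu\le0.98$. At $\mu=0.6$ it holds for every $q$ if $k\le0.07$. Condition (II) holds for all $0.57\le\mu\le1$ when
\begin{equation}
k=1,\ q\le0.05;\qquad k=2,\ q\le0.012;\qquad k=3,\ q\le0.003 .
\end{equation}

\textbf{Necessary conditions:} We now allow any $w$, any $\beta$, any $\xi\le1$ and any additional source of entropy.

First, the DM must be light. The observed ratio $\rho_\chi/n_B=5.0$ GeV requires
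\begin{equation}
\frac{m_\chi N_\chi}{M_{\rm in}}=1.05\times10^{-18}\,\xi .
\label{eq:ratio}
\end{equation}
For $T^{\rm in}_{\rm BH}\le m_\chi\le M_P$ the left side is at least $9\times10^{-9}/\mu$ (appendix \ref{app:N}). But $X\le430$ and $J\ge0.747$ imply $\mu<25$. Sub-Planckian heavy DM is therefore always overproduced, and only the branch \eqref{eq:X} survives.

Second, the PBH must be light. Under (S1) we have $J\ge0.747$. Under (S2) we have $\int_q^1A\,du\ge0.70$ by Eq.~\eqref{eq:JSC}. In either case $0.70\,\mu^2\le\xi^{4/3}\le1$. Together with Eqs.~\eqref{eq:mumin} and \eqref{eq:X}, this yields
\begin{equation}
0.56\ {\rm g}<M_{\rm in}<1.2\ {\rm g},\qquad2.1\ {\rm MeV}<m_\chi<6.8\ {\rm MeV}.
\label{eq:window}
\end{equation}
The same bounds give $X,X_{\rm SC}\ge0.22$. The DM is thus at least as warm as a thermal relic of mass $5.7\times0.22^{-3/4}\,{\rm keV}\simeq18$ keV.

Third, the burden cannot be too strong. For $q>0.05$ we need $\mu^2J_c\le1$, and for $q\le0.05$ we need $\mu^2J_c\le200$. The lower bound \eqref{eq:Alow} on $A$ increases with $k$, $q$ and $\mu$, so it is enough to test $\mu=0.56$. Table \ref{tab:k} shows that little room is left between the necessary and the sufficient conditions.

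\begin{table}[h]
\centering
\begin{tabular}{ccc}
\hline\hline
$q$ & \quad achieved ($\mu=0.6$, $\beta=10^{-4}$)\quad & \quad excluded (all $\mu$, $\beta$)\quad\\
\hline
$\to1$ & $k\le0.07$ & $k\ge0.11$\\
$0.5$ & $k\le0.20$ & $k\ge0.28$\\
$0.43$ & $k\le0.23$ & $k\ge0.32$\\
$0.05$ & $k\le1.4$ & $k\ge1.6$\\
$0.01$ & $k\le2.3$ & $k\ge2.5$\\
\hline\hline
\end{tabular}
\caption{Range of $k$ for cogenesis with hierarchical RHN, from Eqs.~\eqref{eq:Ja}--\eqref{eq:Jc}. The last two exclusions do not use structure formation.}
\label{tab:k}
\end{table}

The long lifetime of $N_1$ is essential under (S1). With prompt decays and no other diluter, Eq.~\eqref{eq:baryon} and $X\le1$ force $A_{\rm eq}\ge189\,\xi^{4/3}/\mu^2$. Inserting $e\ge A_{\rm eq}/A$ in Eq.~\eqref{eq:friedmann} gives $A^2\ge\frac43A_{\rm eq}^{1/2}\hat t$. With $\hat t\ge1-u^3$ this implies $J\ge0.97A_{\rm eq}^{1/4}$, and hence $X\ge3.6\,\mu^{3/2}/\xi>1.5$. The option of subdominant PBH \cite{Fujita,Baldes} therefore narrowly fails the present limit, even for $w=1$.

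The main theoretical uncertainty is the value of $\eta$, which acts as a rescaling of $\xi$. The upper end of the mass window scales as $\xi^{2/3}$. For a mild burden and $\beta\gg\beta_0$, the window stays open even if $\eta$ is smaller by a factor of $2.5$.

\subsection{Resonant leptogenesis}

Equations \eqref{eq:X} and \eqref{eq:baryon} also hold for $\xi>1$, so they apply to resonant leptogenesis \cite{PU}. A Majorana fermion much lighter than $T^{\rm in}_{\rm BH}$ is emitted $N_0=1.14\times10^8\mu^2$ times per PBH.

Consider a resonant pair of mass $0.3\,T^{\rm in}_{\rm BH}$, each with CP asymmetry $0.1$. Let the third RHN have mass $3T^{\rm in}_{\rm BH}$ and act as a CP conserving diluter, as in \cite{BBDR}. Then $b=0.2\,a_{\rm sph}N_0$ and $\xi=69\mu$. We use $\xi=60\mu$ to allow for percent-level corrections from the pair mass, the larger $\alpha$ and the washout of the earliest emission. At $k=q=0.5$, $\mu=0.6$ and $\beta=3\times10^{-5}$, Eq.~\eqref{eq:Jb} gives $J\le100$ and $X\le0.31$. The width of the diluter is fixed by the same continuity argument as before. This point, where \cite{BD} found no cogenesis, is therefore viable with $m_\chi\simeq0.25$ GeV. Only the Hawking contribution has been counted. A thermal asymmetry from the primordial plasma can be comparable in this case, and would add to $b$.

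The resonance cannot, however, reach $k\ge1$ with $q\ge1/2$. Three RHN with $|\epsilon_i|\le1$ give at most $b=3a_{\rm sph}N_0$, or $\xi\le1040\mu$. At $k=1$, $q=1/2$ we have $J_c=1.98\times10^5\mu^{4/3}$. Throughout this region, therefore,
\begin{equation}
X\ge18\,\mu^2>5,
\end{equation}
and light DM violates (S1). Moreover $X\le430$ requires $\mu<5$. The right side of Eq.~\eqref{eq:ratio} is then below $10^{-14}$, so heavy DM is overproduced. Leptogenesis from Hawking-emitted RHN cannot give cogenesis in this region for any CP asymmetry.

\section{Gravitational waves}
\label{sec:gw}

Fluctuations in the PBH number density induce gravitational waves (GW) \cite{Papanikolaou,Balaji}. Their spectrum is cut off at the mean PBH separation, $k_{\rm UV}=(4\pi n_0/3)^{1/3}$. Since $n_0$ is fixed by the baryon asymmetry, the cut-off frequency is
\begin{equation}
f_{\rm UV}=\frac{k_{\rm UV}}{2\pi}=0.99\,(\xi\mu)^{-1/3}\ {\rm MHz},
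\end{equation}
independently of $\beta$ and of the slowdown law. For hierarchical RHN it lies between $0.9$ and $1.8$ MHz, above the band of the interferometers considered in \cite{BD}.

These GW do not threaten nucleosynthesis. For BP1--BP3 of table \ref{tab:bp}, the peak amplitude given in \cite{BD}, based on \cite{Balaji,BHZ}, is below $10^{-6}$ at evaporation, before the dilution by $N_1$. For $q<0.41$ that expression applies only if $\beta<7.3\times10^{-6}/(\mu\sqrt{1-q^3})$. BP4 and BP5 still satisfy condition (II) at $\beta=1.2\times10^{-5}$, where it applies and gives amplitudes below $10^{-15}$.

Inflationary GW offer a better test. The Hubble rate during inflation must exceed $H_{\rm in}$, so Eq.~\eqref{eq:window} implies
\begin{equation}
r\gtrsim0.008\,(\gamma/0.2)^2 .
\end{equation}
A similar bound was found in \cite{Fujita} for the semi-classical model with a modulus. Here it holds for every slowdown law and every source of entropy. It lies within the reach of LiteBIRD \cite{LiteBIRD}.

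\section{Conclusion}
\label{sec:concl}

We have shown that memory-burdened PBH can generate the baryon asymmetry and all of the DM with only the type-I seesaw and one stable singlet. Neither degenerate RHN nor new coloured fields are required. The lightest RHN, emitted by the PBH and decaying at about $3\times10^6$ GeV, provides the asymmetry and the entropy that cools the DM. Benchmark points are listed in table \ref{tab:bp}.

The viable region is narrow. The PBH must form close to the highest allowed scale of inflation, and the window closes for $\gamma\gtrsim0.4$. Integer values of $k$ require a late onset of the burden. The combination $k\ge1$, $q\ge1/2$ suggested by \cite{Dvali2} is not rescued, and we have shown that no choice of CP asymmetries can rescue it. In return the scenario is easy to falsify. A warm DM limit above about $18$ keV would exclude it for every slowdown law, as would $r<0.008$ for $\gamma=0.2$.

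\begin{table}[h]
\centering
\begin{tabular}{cccccccc}
\hline\hline
BP & $M_{\rm in}$ (g) & $k$ & $q$ & $M_1$ (GeV) & $m_\chi$ (MeV) & $X$ & $X_{\rm SC}$\\
\hline
BP1 & $0.60$ & $0.10$ & $0.43$ & $5.3\times10^{13}$ & $6.3$ & $\le0.39$ & --\\
BP2 & $0.95$ & $0.10$ & $0.43$ & $3.3\times10^{13}$ & $4.0$ & $\le0.93$ & --\\
BP3 & $0.60$ & $0.15$ & $0.50$ & $5.3\times10^{13}$ & $6.3$ & $\le0.58$ & --\\
BP4 & $0.60$ & $1$ & $0.05$ & $5.3\times10^{13}$ & $6.3$ & $\le2.2$ & $\le0.34$\\
BP5 & $0.60$ & $2$ & $0.01$ & $5.3\times10^{13}$ & $6.3$ & $\le5.7$ & $\le0.34$\\
\hline\hline
\end{tabular}
\caption{Cogenesis with hierarchical RHN, for $\beta=10^{-4}$ and $\Gamma_1\simeq2\times10^{-5}$ GeV. BP1--BP3 satisfy condition (I), and BP4 and BP5 satisfy condition (II).}
\label{tab:bp}
\end{table}

\appendix

\section{Particle production from PBH with MB}
\label{app:N}

The factor $1/w$ multiplies both the emission rate and the mass loss rate. It cancels in $dN_j/dM$, so all particle numbers equal their SC values, as noted in \cite{BHZ,BD} for the two-stage law.

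A massless species is emitted at the SC rate $\nu_j/(GM)$, with $\nu_j=6.64\times10^{-4}$ for a real scalar and $\nu_j=4.85\times10^{-4}$ for a two-component fermion \cite{Page,Elster}. Dividing by $|\dot M|=\alpha/(GM)^2$ and integrating over $M$ gives
\begin{equation}
N_j=\frac{\nu_j}{16\pi\alpha}\frac{M_{\rm in}^2}{M_P^2}.
\end{equation}
This yields the values of $N_\chi$ and $N_0$ in the text.

For a massive species with $g$ states we use the geometric optics cross section $27\pi G^2M^2$, as in \cite{BHZ,BD}, but keep the mass dependence of the phase space:
\begin{equation}
\frac{d^2N}{dt\,dE}=\frac{27g}{128\pi^3}\,\frac{(E^2-m^2)/T_{\rm BH}^2}{e^{E/T_{\rm BH}}\pm1}.
\end{equation}
With $x=m/T^{\rm in}_{\rm BH}$, integration over $E$ and $M$ gives
\begin{equation}
\frac{mN}{M_{\rm in}}=\frac{27g}{128\pi^3\epsilon_H}\frac{\Phi_\pm(x)}{x},
\end{equation}
where
\begin{equation}
\Phi_\pm(x)=\int_0^xy\,dy\int_y^\infty\frac{(\omega^2-y^2)\,d\omega}{e^\omega\pm1}
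=2\sum_{l\ge1}\frac{(\mp1)^{l+1}}{l^5}\Big[3-(3+3lx+l^2x^2)e^{-lx}\Big].
\end{equation}
For the RHN the prefactor is $4.79\times10^{-3}$. The function $\Phi_+(x)/x$ equals $1.240$, $1.252$ and $1.250$ at $x=2.5$, $2.85$ and $3$, and has its maximum near $x=2.85$. Hence $\eta=6.0\times10^{-3}$.

For scalar DM with $x\ge1$, we have $\Phi_-(x)\ge\Phi_-(1)=0.95$. Therefore $m_\chi N_\chi/M_{\rm in}\ge2.2\times10^{-3}\,T^{\rm in}_{\rm BH}/m_\chi$, which exceeds $9\times10^{-9}/\mu$ for $m_\chi\le M_P$.

\section{Bounds on the scale factor}
\label{app:J}

We neglect the formation time, which is about $10^{-10}\tau$ or less.

\textbf{Lower bounds:} The PBH alone give $e\ge u$. Equations \eqref{eq:time} and \eqref{eq:friedmann} then imply
\begin{equation}
A(u)\ge\Big[3\int_u^1u'^{5/2}w\,du'\Big]^{2/3}\ge\Big[\frac67\big(1-u^{7/2}\big)\Big]^{2/3}.
\label{eq:Alow}
\end{equation}
Integrating the last expression gives
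\begin{equation}
J\ge\Big(\frac67\Big)^{2/3}\frac{\Gamma(9/7)\,\Gamma(5/3)}{\Gamma(41/21)}>0.747 .
\end{equation}
For the two-stage law and $u<q$, the first bracket in Eq.~\eqref{eq:Alow} is at least $(3/p)\,q^{7/2}S_q^k\,[1-(u/q)^p]$, with $p=7/2+2k$. Using $\int_0^1(1-y^p)^{2/3}dy\ge p/(p+1)$ gives $J\ge J_c$.

\textbf{Upper bounds:} Suppose that $e\le e_0+C/A$ with constants $e_0$ and $C$, and set $A_*=C/e_0$. Equation \eqref{eq:friedmann} gives
\begin{equation}
\sqrt{e_0}\,\hat t\ge\frac32\int_0^A\frac{A'\,dA'}{\sqrt{A'+A_*}}=(A-2A_*)\sqrt{A+A_*}+2A_*^{3/2}.
\end{equation}
For $A>2A_*$ the right side exceeds $(A-2A_*)^{3/2}$. In all cases, therefore,
\begin{equation}
A\le\big(e_0\hat t^{\,2}\big)^{1/3}+2C/e_0 .
\label{eq:lemma}
\end{equation}

The PBH and their products have non-negative pressure, so their comoving energy never increases. Hence $e\le1+A_{\rm eq}/A$ and $A\le\hat t^{\,2/3}+2A_{\rm eq}$. Jensen's inequality and $\int_0^1\hat t\,du=3\int_0^1u^3w\,du$ give $J\le J_a$.

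For the SC stage of the two-stage law, $\hat t=1-u^3$ and $\int_0^1(1-u^3)^{2/3}du<0.807$. Combining this with Eq.~\eqref{eq:Alow},
\begin{equation}
0.747-0.903\,q\le\int_q^1A\,du\le0.807+2A_{\rm eq}.
\label{eq:JSC}
\end{equation}

To obtain $J_b$, note that $A\le1+2A_{\rm eq}$ throughout the SC stage. Afterwards, the remnant and everything it emits contribute at most $q$ to $e$. A particle from the SC stage has $E\le m+p$, and $p$ redshifts as $1/A$. The same bound covers its decay products. These particles thus contribute at most $\eta+(1+2A_{\rm eq})/A$. Including the primordial radiation, we may use $e_0=q+\eta$ and $C=1+3A_{\rm eq}$ in Eq.~\eqref{eq:lemma}. This choice is also valid during the SC stage, where $1+A_{\rm eq}/A\le C/A$. The mean of $\hat t$ over $0<u<q$ is $1-q^3+3q^3S_q^k/(4+2k)$. Applying Jensen's inequality on this interval, and adding at most $1+2A_{\rm eq}$ from the SC stage, gives $J\le J_b$.

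\section{Other sources and washout}
\label{app:other}

We assume that the inflaton does not decay directly to $\chi$ or $N_1$. Per unit of primordial entropy, the PBH emit $0.9\,\beta\sqrt\mu$ DM particles and $0.6\,\beta\sqrt\mu$ particles $N_1$. Both numbers exceed $4\times10^{-6}$ for $\beta\ge10^{-5}$.

Graviton exchange in the primordial plasma gives yields below $10^{-13}$ \cite{BD}, if reheating occurs at the PBH formation temperature. For $\Gamma_1\le1/\tau$, the ratio of $\Gamma_1$ to the Hubble rate of a radiation era at $T=M_1$ is at most $2\times10^{-6}$. Inverse decays then produce an $N_1$ yield of at most a few times $10^{-8}$ and cause no washout. Both sources are negligible.

For the same range of widths, nearly all $N_1$ decay at $T\lesssim10^{11}$ GeV. The $\Delta L=2$ scatterings, which reach equilibrium only near $10^{13}$ GeV, then change the asymmetry by at most a few percent. This is well within the margin between Eqs.~\eqref{eq:room} and \eqref{eq:baryon}. At the width \eqref{eq:Gamma} they are irrelevant.

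\section{Details of structure formation constraints}
\label{app:SF}

A two-component thermal relic of mass $m$ that makes up all the DM has $\rho_\chi=m\,[3\zeta(3)/2\pi^2]\,T^3$ and $\langle p\rangle=3.15\,T$. Its mean velocity today is
\begin{equation}
\bar v_{\rm WDM}=1.16\times10^{-8}\,(5.7\ {\rm keV}/m)^{4/3}.
\end{equation}
Velocity matching of this kind is the method used in \cite{Fujita,BHZ,BD}. Transfer functions for Hawking relics were computed in \cite{Baldes,Thoss}, and we have not repeated such a calculation.

Our DM consists of a colder and a warmer population, so we compare (S1) with the limits on mixed DM. Reference \cite{Mixed} bounds the warm fraction by $f_W<0.16$, $0.35$, $0.50$ and $0.67$ for thermal relics of mass $1$, $2$, $3$ and $4$ keV. With the relic temperature fixed by its abundance, the mean velocity of the whole DM corresponds to $X=(5.7\,f_W\,{\rm keV}/m)^{4/3}$. The four limits translate into $X<0.88$, $1.00$, $0.93$ and $0.94$. Criterion (S1) therefore reproduces them to within $12\%$, over a range of fractions that includes $q^2=0.18$ and $0.25$.

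Under (S2) the hot fraction is at most $0.25\%$. While relativistic, the DM contributes $\Delta N_{\rm eff}\simeq0.047\,X/190$, which is below $0.04$ under condition (II). For comparison, the bound of $2.3$ eV on a Weyl relic with $\Delta N_{\rm eff}=0.047$ \cite{Xu} allows a hot fraction of $2\%$. The recent sterile neutrino limit $m_s^{\rm eff}<0.061$ eV \cite{Silva} allows $0.5\%$.

A different warm DM limit $m$ replaces the threshold $1$ in (S1) and (S2) by $(5.7\,{\rm keV}/m)^{4/3}$. The combined lensing and satellite limit of $9.7$ keV \cite{Nadler} gives $0.49$, which BP1, BP4 and BP5 still satisfy.

\end{document}
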